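# Formation of Contracting Beams from Atom Lasers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The formation of a directed beam of neutral atoms by a magnetic field alone is considered. A static vacuum field is found in which semiconfinement follows from an exact identity for the coupled spatial and spin motion, with no averaging and no small parameter. The main result is that the beam contracts while it accelerates. Its radius and its angular divergence both decrease as $B^{-1/4}$, where $B$ is the field on the axis. No static field can make their product decrease faster with $B$. Under an explicit condition, the same law holds with gravity in any direction, stray fields, and random collisions. For spin one-half, contraction is also proved from the Schrödinger equation, with an exponent that can be brought arbitrarily close to the limit set by the uncertainty relation.

## 1. Introduction

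A Bose–Einstein condensate becomes an atom laser when its atoms are coupled out into a directed beam. Radiofrequency couplers let the atoms fall [1,2], Raman couplers give them a recoil momentum [3], and optical guides hold the emitted beam together [4,5]. Magnetic lenses can bring atoms to a focus [6,7]. Atoms attracted to strong fields are the hardest to hold, because the modulus of a static field has no maximum in free space [8]. They are usually focused by alternating gradients [7,9].

Yukalov and Yukalova proposed a purely magnetic coupler [10–13]. It relies on a *semiconfining* regime, in which atoms are blocked on one side of an axis and escape on the other. For a quadrupole field with a transverse bias, Ref. [12] describes this regime and its stability against gravity and collisions. Ref. [13] adds numerical results for finite traps.

That treatment has three limitations. It is semiclassical. It uses an averaged force, in which the initial spin projection is evaluated at the running position of the atom, and no error bound is given. Finally, its collimation laws are extrapolated from the trap center and describe a beam that still widens, as $z^{1/4}$ for a rotating bias and as $\ln z$ for a constant one.

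Here we keep the equations of motion of Ref. [12], but replace the quadrupole by a field that grows exponentially along the axis. Semiconfinement can then be proved for the unaveraged equations, and the beam radius tends to zero. We also treat the fully quantum problem.

Some of the ideas used are borrowed. The monotone quantities below are analogues of the one that Herbst used for potentials depending only on direction [14]. Indeed, the substitution $2e^{z/2}\to r$ brings a spinless version of our problem to that type, for which detailed asymptotics are known [15]. The multiplier technique of Sec. 6 is of Morawetz type, as in Ref. [16]. The decrease of emittance under acceleration is familiar for charged beams [17]. What is added here is a vacuum magnetic field that realizes this structure for neutral atoms, together with exact control of the spin motion.

## 2. Analysis of Exact Equations

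Leaving gravity and collisions until Sec. 5, we describe an atom of mass $m$ and magnetic moment $\mu_0\mathbf S$ by the equations

$$
m\frac{d^2R_\alpha}{dt^2}=\mu_0\,\mathbf S\cdot\frac{\partial\mathbf B}{\partial R_\alpha},\qquad
\hbar\frac{d\mathbf S}{dt}=\mu_0\,\mathbf S\times\mathbf B .
\tag{1}
$$

Write $k\mathbf R=\mathbf r=(\mathbf x,z)$, with $\mathbf x=(x,y)$ and $\rho=|\mathbf x|$. The symbol $\nabla$ will always denote the gradient in $\mathbf x$. We take the field

$$
\mathbf B=B_0e^{z}\boldsymbol\beta(\mathbf x),\qquad
\boldsymbol\beta=-J_1(\rho)\,\mathbf e_\rho+J_0(\rho)\,\mathbf e_z ,
\tag{2}
$$

where $J_0$ and $J_1$ are Bessel functions.

This field is proportional to the gradient of the harmonic function $e^zJ_0(\rho)$, so it is free of divergence and curl. It is produced by a solenoid with exponentially graded winding inside an ideal high-permeability yoke. It is also the leading mode of an axial field penetrating a shielding tube [18]. Adding the bias $-B_0\mathbf e_z$ gives the usual quadrupole $B_0(-x/2,-y/2,z)$ near the origin, so the same winding can store the atoms before the launch.

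The profile $M=|\boldsymbol\beta|=(J_0^2+J_1^2)^{1/2}$ never vanishes. The Bessel recurrence relations give

$$
\rho\frac{dM}{d\rho}=-\frac{J_1^2}{M},\qquad M=1-\frac{\rho^2}{8}+O(\rho^4).
\tag{3}
$$

Thus $M$ decreases away from the axis. Let $j=3.8317\ldots$ be the first positive zero of $J_1$, and put $M_*=M(j)=0.4027\ldots$.

The length $S$ of the spin is conserved, and from now on $\mathbf S$ is the unit vector along the magnetic moment. We measure time in units of $1/\omega_1$, where $\omega_1=k(|\mu_0|SB_0/m)^{1/2}$, and set $\varepsilon=\hbar\omega_1/\mu_0B_0$. Then Eqs. (1) become

$$
\ddot{\mathbf x}=e^z\nabla(\mathbf S\cdot\boldsymbol\beta),\qquad
\ddot z=e^z\,\mathbf S\cdot\boldsymbol\beta,\qquad
\varepsilon\dot{\mathbf S}=e^z\,\mathbf S\times\boldsymbol\beta .
\tag{4}
$$

The number $\varepsilon\ne0$ is arbitrary. A shift of $z$ only changes $B_0$, so we may take $z(0)=0$. The right-hand sides are bounded when $z$ is bounded above. Hence a solution can cease to exist only by reaching $z=+\infty$.

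Introduce the quantity

$$
\Lambda=\mathbf S\cdot\boldsymbol\beta-\tfrac12e^{-z}|\dot{\mathbf x}|^2\le M(\rho).
\tag{5}
$$

Since $\dot{\mathbf S}\cdot\boldsymbol\beta=0$, Eqs. (4) give exactly

$$
\dot\Lambda=\tfrac12\,\dot z\,e^{-z}|\dot{\mathbf x}|^2,\qquad
\ddot z\ge e^z\Lambda,\qquad
E=\tfrac12\dot z^2-e^z\Lambda=\text{const}.
\tag{6}
$$

Suppose that the initial data, marked by the index zero, satisfy

$$
\Lambda_*\equiv\Lambda_0-\tfrac12\left[\min(\dot z_0,0)\right]^2>0 .
\tag{7}
$$

First let $\dot z_0\ge0$. As long as $\Lambda>0$, we have $\ddot z>0$, hence $\dot z\ge0$ and $\dot\Lambda\ge0$. Therefore $\Lambda\ge\Lambda_*$ at all times. It follows that $\dot z^2\ge2\Lambda_*(e^z-1)$, and the atom escapes within the time $\pi/\sqrt{2\Lambda_*}$.

Now let $\dot z_0<0$. Then $E=-\Lambda_*$, so that

$$
\ddot z\ge e^z\Lambda=\tfrac12\dot z^2+\Lambda_* .
$$

The velocity changes sign once, and integration bounds the escape time by $\pi\sqrt{2/\Lambda_*}$. Before the turning point we have $z\le0$ and $\Lambda_*e^{-z}\le\Lambda\le\Lambda_0$. After it, $\Lambda$ does not decrease.

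In this way, *every solution of Eqs. (4) obeying condition (7) is semiconfined. It satisfies*

$$
z(t)\ge-\ln\frac{\Lambda_0}{\Lambda_*},\qquad
M(\rho(t))\ge\Lambda(t)\ge\Lambda_*,
\tag{8}
$$

*and it escapes to $z=+\infty$ at a time $t_0\le\pi\sqrt{2/\Lambda_*}$.* For a real device, this bounds the time of flight independently of the length.

The same identity controls the slope $\theta=|d\mathbf x/dz|$. On the outgoing branch, for $z>0$, it gives $d\Lambda/dz\ge\Lambda_*(1-e^{-z})\theta^2$. Since $\Lambda\le1$,

$$
\int_0^\infty(1-e^{-z})\,\theta^2\,dz\le\frac{1-\Lambda_*}{\Lambda_*}.
$$

We call an atom *captured* if

$$
\rho_0<j,\qquad \Lambda_*>M_* .
\tag{9}
$$

By Eq. (8), a captured atom stays in a cylinder $\rho\le\rho_1<j$. For the axial polarization $\mathbf S_0=\mathbf e_z$ used in Ref. [12], an atom at rest has $\Lambda_*=J_0(\rho_0)$. All such atoms with $\rho_0\le1.6$ are captured, so the regime extends far beyond the paraxial region.

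## 3. Contraction of Atomic Beam

Consider a captured atom on its outgoing branch. We use $z$ as the independent variable and denote $d/dz$ by a prime. Put

$$
\mathbf v=e^{-z/2}\dot{\mathbf x},\qquad u=e^{-z/2}\dot z>0 .
$$

Let $\mathcal O$ stand for any function that is $O(e^{-z/2})$ as $z\to\infty$, with a constant that may depend on the trajectory. Equations (4) imply

$$
\mathbf x'=\frac{\mathbf v}{u}+\mathcal O,\qquad
\mathbf v'=-\frac{\mathbf v}{2}+\frac{\nabla(\mathbf S\cdot\boldsymbol\beta)}{u}+\mathcal O,\qquad
(u^2)'=-u^2+2\,\mathbf S\cdot\boldsymbol\beta+\mathcal O,
\tag{10}
$$

$$
\varepsilon ue^{-z/2}\mathbf S'=\mathbf S\times\boldsymbol\beta+\mathcal O,\qquad
\boldsymbol\beta\cdot\mathbf S'=\mathcal O .
\tag{11}
$$

At present all the remainders vanish. We keep them for use in Sec. 5. Apart from Eqs. (10) and (11), we shall need only

$$
\rho\le\rho_1<j,\qquad \mathbf S\cdot\boldsymbol\beta-\tfrac12v^2\ge M_* .
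\tag{12}
$$

These inequalities show that $\mathbf v$ is bounded. By the last of Eqs. (10), $u$ lies between two positive constants at large $z$. Hence $\mathbf x'$, $\mathbf v'$ and $u'$ are bounded too.

We first eliminate the spin precession. Let $\mathbf n=\boldsymbol\beta/M$, $s=\mathbf S\cdot\mathbf n$, and $\mathbf S_\perp=\mathbf S-s\mathbf n$. The vector product of $\mathbf n$ with the first of Eqs. (11) gives

$$
\mathbf S_\perp=\frac{\varepsilon u}{M}\,e^{-z/2}\,\mathbf n\times\mathbf S'+\mathcal O .
$$

Therefore, for any vector function $\mathbf l(z)$ that is bounded together with its derivative,

$$
\mathbf l\cdot\mathbf S_\perp=\left[\frac{\varepsilon u}{M}\,e^{-z/2}\,(\mathbf l\times\mathbf n)\cdot\mathbf S\right]'+\mathcal O .
\tag{13}
$$

The expression in brackets is itself $\mathcal O$.

We apply Eq. (13) twice. First, $s'=\mathbf l\cdot\mathbf S_\perp+\mathcal O$ with $\mathbf l=(\mathbf v\cdot\nabla)\mathbf n/u$. Integration gives $s=s_\infty+\mathcal O$, where $s_\infty\ge M_*$ by Eq. (12). Second,

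$$
\partial_i(\mathbf S\cdot\boldsymbol\beta)=s\,\partial_iM+M\,\mathbf S_\perp\cdot\partial_i\mathbf n\qquad(i=x,y).
$$

Taking $\mathbf l=M\partial_i\mathbf n/u$, we absorb the total derivative into $v_i$. This defines a variable $\tilde{\mathbf v}=\mathbf v+\mathcal O$ for which

$$
\mathbf x'=\frac{\tilde{\mathbf v}}u+\mathcal O,\qquad
\tilde{\mathbf v}'=-\frac{\tilde{\mathbf v}}2+\frac{s_\infty}{u}\nabla M+\mathcal O,\qquad
(u^2)'=-u^2+2s_\infty M+\mathcal O .
\tag{14}
$$

These equations describe damped motion in the well $1-M$. For a constant $\tau>0$, the function

$$
W=\tfrac12\tilde v^2+s_\infty(1-M)+\tau\,\mathbf x\cdot\tilde{\mathbf v}
$$

has the derivative

$$
W'=-\frac{\tilde v^2}{2}+\tau\left(\frac{\tilde v^2}{u}-\frac{\mathbf x\cdot\tilde{\mathbf v}}{2}+\frac{s_\infty}{u}\,\mathbf x\cdot\nabla M\right)+\mathcal O .
$$

By Eq. (3), both $1-M$ and $-\mathbf x\cdot\nabla M$ lie between positive multiples of $\rho^2$ for $\rho\le\rho_1$. For small $\tau$, therefore, $W$ is comparable with $\rho^2+\tilde v^2$ and $W'\le-cW+\mathcal O$ with some $c>0$. Thus $\mathbf x$ and $\tilde{\mathbf v}$ decay exponentially. By the last of Eqs. (14), so does $u-\sqrt{2s_\infty}$.

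To find the exact rate, put $\mathbf Y=(\mathbf x,\tilde{\mathbf v}/\sqrt{2s_\infty})$. Since $\nabla M=-\mathbf x/4+O(\rho^3)$, Eqs. (14) give, with some $c>0$,

$$
\mathbf Y'=\hat A\,\mathbf Y+O(e^{-cz}|\mathbf Y|)+\mathcal O,\qquad
\hat A=\begin{pmatrix}0&1\\-1/8&-1/2\end{pmatrix}.
\tag{15}
$$

The eigenvalues of $\hat A$ are $(-1\pm i)/4$, so the matrix $e^{z/4}e^{z\hat A}$ and its inverse are bounded. Consequently $\mathbf C=e^{-z\hat A}\mathbf Y$ obeys

$$
|\mathbf C'|\le\text{const}\,\big(e^{-cz}|\mathbf C|+e^{-z/4}\big).
$$

Gronwall's inequality bounds $\mathbf C$. Then $\mathbf C'$ is integrable, and $\mathbf C$ has a limit.

We arrive at the main result. *For every captured atom and every $\varepsilon\neq 0$, there are constant vectors $\mathbf c_1$ and $\mathbf c_2$ such that*

$$
\mathbf x(z)=e^{-z/4}\left[\mathbf c_1\cos\frac z4+\mathbf c_2\sin\frac z4+o(1)\right],\qquad
\theta(z)=O(e^{-z/4}).
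\tag{16}
$$

The rate does not depend on the mass, the magnetic moment, or the spin orientation. In terms of the axial field $B=e^z$, the radius and the divergence both decrease as $B^{-1/4}$.

Liouville's theorem shows that their product cannot decrease faster. In any static field, Eqs. (1) conserve the energy and the measure $d^3r\,d^3\dot r\,d\Omega_S$, where $d\Omega_S$ is the area element of the spin sphere. Let the density in this measure be at most $n_0$, and let the energies lie in $[E_1-\Delta E,E_1]$. Consider the atoms that cross a disc of radius $\varrho$ with slopes at most $\vartheta$, and let $B$ be the largest field on the disc.

For these atoms, $\dot z\,d\dot z=dE$ at fixed $\mathbf r$, $\dot{\mathbf x}$, $\mathbf S$, while $|\dot{\mathbf x}|^2\le2\vartheta^2(E_1+B)$. Their flux is therefore at most

$$
8\pi^3n_0\,\Delta E\,(E_1+B)\,\varrho^2\vartheta^2 .
\tag{17}
$$

A fixed nonzero flux thus requires $\varrho\vartheta\ge\text{const}\cdot B^{-1/2}$ at large $B$. The law (16) attains this order.

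## 4. Extension to Other Fields

Axial symmetry is not essential. The relations (6) hold for every vacuum field of the form $e^z(\nabla\phi,\phi)$ with $\nabla^2\phi+\phi=0$. Suppose that $\phi$ has a nondegenerate maximum,

$$
\phi=1-\tfrac12(k_1^2x^2+k_2^2y^2)+O(\rho^3),\qquad k_1^2+k_2^2=1 .
$$

Then $M^2=\phi^2+|\nabla\phi|^2$ gives

$$
M=1-\tfrac12k_1^2k_2^2\,\rho^2+O(\rho^3).
\tag{18}
$$

The focusing is isotropic to leading order, even though the field is not.

Choose for $j$ a radius within which $\mathbf x\cdot\nabla M\le-c\rho^2$, and for $M_*$ the maximum of $M$ on the circle $\rho=j$. The arguments of Secs. 2 and 3 then apply to all atoms obeying condition (9). In the matrix $\hat A$, the number $1/8$ is replaced by $k_1^2k_2^2/2$, and the eigenvalues become

$$
-\tfrac14\pm\tfrac14\sqrt{1-8k_1^2k_2^2}.
$$

Hence the beam always contracts exponentially, and it keeps the rate $e^{-z/4}$ whenever $k_1^2k_2^2>1/8$. For a rectangular tube, with $\phi=\cos k_1x\,\cos k_2y$, this holds for all ratios of the longer side to the shorter below $1+\sqrt2$.

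## 5. Influence of Gravity and Collisions

Return to the field (2). Add a uniform stray field $B_0\mathbf h(t)$, with $\mathbf h$ continuously differentiable, and any force that does not act on the spin. Let $\mathbf w(t)$ be the initial velocity plus the time integral of the added acceleration. We require only that $\mathbf w$ be measurable and locally bounded. This allows gravity, separate kicks, and white noise.

The equations of motion become

$$
\dot{\mathbf r}=\mathbf q+\mathbf w,\qquad
\dot{\mathbf q}=\frac{\partial}{\partial\mathbf r}\left(e^z\,\mathbf S\cdot\boldsymbol\beta\right),\qquad
\varepsilon\dot{\mathbf S}=\mathbf S\times(e^z\boldsymbol\beta+\mathbf h),
\tag{19}
$$

with $\mathbf q(0)=0$. Put

$$
T=\frac92,\qquad d=\int_0^T|\mathbf w|\,dt,\qquad h_0=\max_{0\le t\le T}|\mathbf h| .
$$

Assume that $\rho_0<j$ and

$$
\Delta\equiv\mathbf S_0\cdot\boldsymbol\beta(\mathbf x_0)-M_*-\sqrt2\,d-6h_0-2\int_0^T|\dot{\mathbf h}|\,dt>0 .
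\tag{20}
$$

In particular, $d<0.43$ and $e^d<1.54$.

Now define $\Lambda=\mathbf S\cdot\boldsymbol\beta-\frac12e^{-z}q_\perp^2$. Using $(e^z\boldsymbol\beta+\mathbf h)\cdot\dot{\mathbf S}=0$, we find

$$
\dot\Lambda=\tfrac12(q_z+w_z)e^{-z}q_\perp^2+\mathbf w_\perp\cdot\nabla(\mathbf S\cdot\boldsymbol\beta)-e^{-z}\,\mathbf h\cdot\dot{\mathbf S}.
\tag{21}
$$

The vector $\boldsymbol\beta$ is the average of $(i\mathbf e,1)\exp(i\mathbf e\cdot\mathbf x)$ over the unit vectors $\mathbf e$ of the plane. It follows that $|\nabla(\mathbf S\cdot\boldsymbol\beta)|\le1$.

Consider the largest initial part of $[0,T]$ on which the solution exists and $\Lambda>M_*$. There we have $\rho<j$, $q_z\ge0$, and $\frac12e^{-z}q_\perp^2\le1$. The first two terms of Eq. (21) are therefore together at least $-\sqrt2\,|\mathbf w|$.

The variable $\zeta=z-\int_0^tw_z\,dt$ does not decrease, and $|z-\zeta|\le d$. Hence $e^{-z}\le e^d$ and $\int e^{-z}|\dot z|\,dt\le e^d(1+d)$. Integrating the last term of Eq. (21) by parts, we get

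$$
\left|\int_0^te^{-z}\,\mathbf h\cdot\dot{\mathbf S}\,dt\right|
\le e^d\left[(3+d)h_0+\int_0^T|\dot{\mathbf h}|\,dt\right]
\le6h_0+2\int_0^T|\dot{\mathbf h}|\,dt .
$$

Thus $\Lambda\ge M_*+\Delta$, and the interval cannot end by $\Lambda$ reaching $M_*$.

Moreover, $\ddot\zeta\ge M_*e^{-d}e^\zeta\ge e^\zeta/4$, which gives $q_z^2\ge(e^\zeta-1)/2$. The atom therefore escapes no later than $\pi\sqrt2<T$, and $\dot z=q_z(1+\mathcal O)$ at large $z$. With $\mathbf v=e^{-z/2}\mathbf q_\perp$ and $u=e^{-z/2}q_z$, Eqs. (19) now yield Eqs. (10)–(12).

So, *under condition (20), the atom remains in the half-space $z\ge-d$, escapes before the time $T$, and obeys the law (16).* In particular, gravity does not bend the limiting beam away from the axis of the device.

For gravity and an initial velocity alone, a sufficient condition is

$$
\mathbf S_0\cdot\boldsymbol\beta(\mathbf x_0)>0.403+6.4\,|\dot{\mathbf r}_0|+14.4\,\alpha,\qquad \alpha=\frac{gk}{\omega_1^2}.
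\tag{22}
$$

It does not depend on the orientation of the device.

Let collisions be modelled by white noise, as in Ref. [12]. They add to each component of $\mathbf w$ a Brownian motion of variance at most $2\nu t$, where $\nu$ is the parameter written there as $\gamma^2D/\omega_1^3$. Let $\Delta$ be the margin (20) without noise. The condition survives if all three Brownian motions stay below $\Delta/(\sqrt6\,T)$ in modulus up to the time $T$. By the reflection principle, the law (16) therefore holds with probability at least

$$
1-6\exp\left(-\frac{\Delta^2}{24\,T^3\nu}\right).
\tag{23}
$$

As an example, take sodium with a moment of one Bohr magneton, $k=1\ \text{cm}^{-1}$, and $B_0=200$ G. Then $\omega_1\approx220\ \text{s}^{-1}$ and $\alpha\approx0.02$. Condition (22) holds for axially polarized atoms within 5 mm of the axis, with initial speeds up to 5 cm/s. The field reaches 2 T after 4.6 cm, where the speed is about 30 m/s and $e^{-z/4}\approx0.3$.

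In practice, the contraction is thus limited by the available ratio of fields. The beam is also delivered inside a strong field. To take it out without deceleration, the atoms have to be transferred to a nonmagnetic state.

## 6. Role of Quantum Effects

Equations (1) neglect diffraction and the splitting of a wave packet into spin components. We now include both exactly for spin one-half, without gravity or collisions.

Measure energy in units of $\hbar^2k^2/2m$, and move the origin of $z$ to the point where the Zeeman energy on the axis equals one. The Hamiltonian is

$$
H=-\partial_z^2-\nabla^2-e^z\hat\beta,\qquad
\hat\beta=\boldsymbol\sigma\cdot\boldsymbol\beta=M(1-2\Pi).
$$

Here $\boldsymbol\sigma$ are the Pauli matrices, and $\Pi(\mathbf x)$ projects on the moment opposite to the field.

The device is the tube $\rho<a$, $-\infty<z<L$, with a fixed radius $a<j$. Its wall reflects, and its end carries an ideal absorbing detector [19]:

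$$
\psi=0\quad(\rho=a),\qquad \psi'=ie^{L/2}\psi\quad(z=L).
\tag{24}
$$

A continuous beam is described by the usual source equation [20],

$$
(H-E)\psi=f,\qquad E\le0 ,
\tag{25}
$$

where $f$ is a smooth spinor of compact support inside the tube. We seek $\psi$ in the Sobolev space $H^1$. Expansion in the Dirichlet modes of the disc shows that such a solution belongs to $H^2$. By elliptic regularity it is smooth up to the wall for $z<L$. This justifies the calculations below, including the limits $z\to L$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to a cross-section, and define

$$
N=\|\psi\|^2,\qquad G=\|\nabla\psi\|^2+|E|N,\qquad X=e^z\|\rho\psi\|^2,\qquad I=e^z\|\Pi\psi\|^2,
$$

$$
Q=\|\psi'-ie^{z/2}\psi\|^2,\qquad R+iF=\langle\psi,\psi'\rangle .
$$

The flux is $2F$. The lowest Dirichlet eigenvalue of the disc exceeds $(2.404/j)^2>1/3$. This fact and the uncertainty relation give

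$$
G\ge N/3,\qquad N\le\|\rho\psi\|\,\|\nabla\psi\|\le e^{-z/2}\sqrt{XG}.
\tag{26}
$$

We first bound the solution uniformly in $L$. Put $K=\|\psi'\|^2-G+e^z\langle\psi,\hat\beta\psi\rangle$. Equation (25) gives $N'=2R$, $F'=\operatorname{Im}\langle f,\psi\rangle$, and

$$
K'=e^z\langle\psi,\hat\beta\psi\rangle-2\operatorname{Re}\langle\psi',f\rangle,\qquad
R'=\|\psi'\|^2+G-e^z\langle\psi,\hat\beta\psi\rangle-\operatorname{Re}\langle\psi,f\rangle .
$$

For the combination $\Phi=e^{-z/2}(K+R/2+N/8)$, the spin terms cancel:

$$
\Phi'=e^{-z/2}\left[G-\frac N{16}-\operatorname{Re}\left\langle2\psi'+\frac\psi2,f\right\rangle\right].
\tag{27}
$$

This is the quantum counterpart of Eq. (6).

Since $Q=\|\psi'\|^2+e^zN-2e^{z/2}F$, we also have

$$
A_0\equiv e^{z/2}(2F-\Phi)=G+V-Q-\frac R2-\frac N8,
\tag{28}
$$

where

$$
V=e^z\langle\psi,(1-M+2M\Pi)\psi\rangle\ge0 .
$$

At the detector $Q=R=0$, and so $\Phi(L)\le2F(L)$.

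Far to the left of the source, $|K'|\le e^zN$, $R'\ge0$, and $F'=0$. As $K$, $R$, $F$ and $N$ are integrable, it follows that $K=O(e^z)$, $R\ge0$, and $F=0$ there. Hence $\liminf_{z\to-\infty}\Phi\ge0$. Integrating Eq. (27) and moving the derivative from $\psi$ onto the source, we obtain

$$
\int_{-\infty}^Le^{-z/2}\Big(G-\frac N{16}\Big)dz\le C_f\left(\int_{-\infty}^Le^{-z/2}N\,dz\right)^{1/2}.
\tag{29}
$$

The constant $C_f$ depends only on $f$ and vanishes for $f=0$. Both integrals are finite, because the source terms involve only the support of $f$. By Eq. (26), the solution is therefore unique, and $\int e^{-z/2}N\,dz$ is bounded independently of $L$ and $E$.

Existence follows from the Fredholm alternative. Indeed, without the magnetic term the problem is coercive on $H^1$, and multiplication by $e^z\hat\beta$ is compact from $H^1$ to $L^2$.

Next we follow the beam to the right of the source. There $F$ is constant, and $A_0'=A_0/2-G+N/16$. Introduce

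$$
Z=\operatorname{Re}\langle\psi',D\psi\rangle,\qquad D=\mathbf x\cdot\nabla+1,\qquad
R_1=\operatorname{Re}\langle\Pi\psi,\psi'\rangle .
$$

Since $\|D\psi\|^2=\|\mathbf x\cdot\nabla\psi\|^2-N\le a^2G$, we have

$$
|Z|\le a\sqrt{QG}+\sqrt{XG}.
\tag{30}
$$

Integration by parts over the disc gives

$$
Z'=\|\nabla\psi\|^2-\frac a2\oint|\partial_\rho\psi|^2\,dl+\frac{e^z}2\langle\psi,(\rho\,\partial_\rho\hat\beta)\psi\rangle .
$$

Here $\rho\,\partial_\rho\hat\beta=-(J_1^2/M)(1-2\Pi)-2M\rho\,\partial_\rho\Pi$, and $(1-\Pi)(\partial_\rho\Pi)(1-\Pi)=0$. Thus

$$
Z'\le G-\frac{e^z}{2}\Big\langle\psi,\frac{J_1^2}M\psi\Big\rangle+C\sqrt{XI}.
\tag{31}
$$

The scalar product of Eq. (25) with $\Pi\psi$ gives $R_1'\ge\|\Pi\psi'\|^2+M_*I-C\sqrt{NG}$. For $0<\delta<1/2$, it follows that

$$
R_1'-\delta R_1\ge M_*I-C\sqrt{NG}-N .
\tag{32}
$$

Take constants $b>0$, $\kappa>0$, and $\gamma=1/2-\delta$. Set $A=A_0+bZ-\kappa R_1$ and

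$$
\eta=\inf_{0<\rho\le a}\frac1{\rho^2}\left[\frac{bJ_1^2}{2M}-\gamma(1-M)\right],\qquad
\eta_0=\inf_{0<\rho\le a}\frac{1-M}{\rho^2}.
$$

Combining Eqs. (28) and (30)–(32), we get

$$
\begin{aligned}
A'-\delta A\le{}&-(1-b-\gamma)G-\gamma Q-\eta X+b\delta\big(a\sqrt{QG}+\sqrt{XG}\big)\\
&+C\sqrt{XI}-(\kappa M_*-1)I\\
&+C_\kappa\big(N+\sqrt{NG}+\sqrt{NQ}\big).
\end{aligned}
\tag{33}
$$

Suppose that the constants satisfy

$$
\eta>0,\qquad 1-b-\gamma>\frac{b^2\delta^2}{4}\left(\frac{a^2}{\gamma}+\frac1\eta\right),\qquad b^2<4\eta_0 .
\tag{34}
$$

By the first two conditions, the first line of Eq. (33) is at most $-c(G+Q+X)$ with $c>0$. For large $\kappa$, the second line is at most $cX/2$. By Eq. (26), the third line is $O(e^{-z/4})(G+Q+X)$. Hence $A'\le\delta A$ beyond some point $z_1$ that does not depend on $L$.

For $L\ge z_1+1$ and bounded $E$, the value $A(z_1)$ is bounded uniformly, by Eq. (29) and local elliptic estimates. Therefore $A(L)\le Ce^{\delta L}$. On the other hand, $Q=R=R_1=0$ at the detector. For large $L$, Eq. (26) and the last of conditions (34) give

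$$
A(L)\ge G+\eta_0X+2M_*I-b\sqrt{XG}-\frac N8\ge c\,(G+X+I).
\tag{35}
$$

It remains to satisfy conditions (34). For any $a<j$, take $\gamma$ to be a small fixed multiple of $b$. Then $\eta$ is a positive multiple of $b$, and all three conditions hold when $b$ is small.

For $a\le1$ we can do better by taking $b=1/2$ and $\delta=a^2/3$. The power series of $J_1$ gives

$$
\frac{\rho^2}{4}\Big(1-\frac{\rho^2}{4}\Big)\le J_1^2\le\frac{\rho^2}{4}.
$$

Integrating Eq. (3), we find $7\rho^2/64\le1-M\le\rho^2/(8M)$. Hence $\eta_0\ge7/64$ and $\eta\ge\delta/8-a^2/64=5\delta/64$. The second of conditions (34) reads $\delta a^2/\gamma+\delta/\eta<16$, and its left-hand side is at most $2+64/5$.

Define the mean square radius, the mean square divergence, and the reversed-spin fraction at the detector by

$$
\overline{\rho^2}=\frac{\|\rho\psi\|^2}{N},\qquad
\overline{\theta^2}=\frac{\|\nabla\psi\|^2}{e^LN},\qquad
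\overline\Pi=\frac{\|\Pi\psi\|^2}{N}.
$$

Since $F=e^{L/2}N$ there, we have proved the following. *For every $a<j$ there is a $\gamma>0$ such that the beam from any source $f$ satisfies*

$$
F\left(\overline{\rho^2}+\overline{\theta^2}+\overline\Pi\right)\le Ce^{-\gamma L}
\tag{36}
$$

*for all large $L$. The constant $C$ is independent of $L$ and uniform on bounded sets of energies $E\le0$. For $a\le1$ one may take*

$$
\gamma=\frac12-\frac{a^2}{3}.
\tag{37}
$$

The bound (36) is not due to a loss of flux. Let $f$ be normalized to one, and let $(\cdot,\cdot)$ be the scalar product over the whole tube. With conditions (24), the operator $H$ is dissipative. Hence $m_f(\lambda)=(f,(H-\lambda)^{-1}f)$ has positive imaginary part in the upper half-plane, and $-\lambda m_f\to1$ as $\lambda\to i\infty$. By the Herglotz theorem, $m_f$ is the Stieltjes transform of a probability measure. For $E<0$, the density of this measure is $F(E)/\pi$.

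Fix $E_0<0$ and put $f_1=(H-E_0)f$. The resolvent identity shows that $m_{f_1}-(\lambda-E_0)^2m_f$ is a real polynomial. The second moment of the measure about $E_0$ is therefore $(f_1,f_1)$, and Chebyshev's inequality gives

$$
\frac1\pi\int_{2E_0}^0F(E)\,dE\ge1-\frac{(f_1,f_1)}{E_0^2}.
\tag{38}
$$

The right-hand side does not depend on $L$.

If $f$ is regarded as an initial wave packet, the left-hand side of Eq. (38) is its probability of detection with energy in $[2E_0,0]$. Take an axially polarized packet of size $\ell\ll1$, centered on the axis at $z_c$, and choose $E_0=-e^{z_c}$. The subtracted term is then $O(\ell^2+e^{-2z_c}\ell^{-4})$. For the parameters of Sec. 5 one has $e^{z_c}\sim10^{14}$, so nearly the whole packet enters the contracting beam.

Finally, Eq. (26) gives $\overline{\rho^2}+\overline{\theta^2}\ge2e^{-L/2}$. At a fixed nonzero flux, no exponent above $1/2$ is therefore possible in Eq. (36), and the value $1/2$ corresponds to the law (16). Formula (37) approaches this limit as the tube is made narrower. Whether the quantum beam attains it exactly in a tube of fixed radius is not settled here.
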